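\documentclass[a4paper]{scrarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{\textsf{Theorem}}
\newtheorem{lem}[thm]{\textsf{Lemma}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\textsf{Definition}}
\theoremstyle{remark}
\newtheorem{expl}[thm]{\textsf{Example}}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\operatorname{sub}}
\providecommand{\keywords}[1]{\noindent\textbf{\textit{Keywords---}} #1}

\title{Cancellation in the semiring of finite dynamical systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite dynamical system (FDS) is a self-map of a finite set. Up to isomorphism,
FDSs form a semiring under disjoint union and direct product. An FDS $A$ is
cancellative if $AX=AY$ forces $X=Y$, and Naquin and Gadouleau proved that this
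happens exactly when $A$ has a fixpoint. We give a proof of their theorem that
fits on one page and relies on no earlier result. Firstly, when $A$ has a
fixpoint, we sort the subsystems of $AX$ by their projection on $X$. This single
count replaces both the theory of unrolled trees and Lov\'asz's theorem on
homomorphism counts. Secondly, when $A$ has no fixpoint, we take $X$ and $Y$ to be
sums of translations of a finite abelian group, and we write down an isomorphism
from $AX$ to $AY$. The same two arguments also give the unicity of $k$-th roots
and the known characterisation of injective polynomials.
\end{abstract}

\keywords{finite dynamical systems; cancellative elements; graph direct product;
subgraph counting}

\section{Introduction}

A finite dynamical system (FDS) consists of finitely many states and a rule that
gives each state a successor. Two such systems can be placed side by side, which
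gives their sum, or run simultaneously, which gives their product. These
operations make the set $\DD$ of FDSs, taken up to isomorphism, a commutative
semiring \cite{DDFMP18}.

Two questions of unicity arise as soon as one solves equations in $\DD$.
\begin{enumerate}
\item The first concerns division: for which $A$ does the product $AX$ determine
  $X$? Such an $A$ is called cancellative.
\item The second concerns roots: does $X^k$ determine $X$, and more generally,
  for which polynomials $P$ does $P(X)$ determine $X$?
\end{enumerate}
The main theorem of Naquin and Gadouleau \cite{NG} answers the first question:
an FDS is cancellative if and only if it has a fixpoint. They also show that
$k$-th roots are unique, and Porreca and Rolland \cite{PR25,PR26} characterise
the injective polynomials.

The statements in this paper are therefore known, and our contributions are to
their proofs.
\begin{enumerate}
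\item We prove that an FDS with a fixpoint is cancellative by one induction,
  which counts subsystems. It uses nothing about cycles, trees or connected
  components.
\item We prove that an FDS without a fixpoint is not cancellative by one change
  of coordinates. No product of cycles has to be computed.
\item We obtain the answer to the second question from the same two arguments.
\end{enumerate}

Let us compare this with earlier work. First, the proof in \cite{NG} that a
fixpoint suffices unrolls each FDS into a forest of infinite trees, builds a total
order on trees that is compatible with their product, and then recovers the
components of $X$ one at a time. Unrollings were introduced independently in
\cite{DFPR}, and they remain the tool used in \cite{PR25,PR26,GRRV26}. None of
this is needed here.

Second, sufficiency is also a case of Lov\'asz's cancellation law for finite
structures \cite{Lov67,Lov71}. His is the shortest earlier proof that we know, and
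the closest to ours. It has two stages. One divides the identity
$\hom(Z,AX)=\hom(Z,A)\hom(Z,X)$ by $\hom(Z,A)$, where $\hom$ counts homomorphisms.
One then proves that the numbers $\hom(Z,X)$ determine $X$, by recovering the
numbers of injective homomorphisms through an induction over the quotients of $Z$
or through inclusion--exclusion (see \cite{FM22}). The second stage carries the
difficulty. We count subsystems instead, and these counts determine $X$ trivially,
since $X$ is its own largest subsystem. They are not multiplicative, but they
satisfy a triangular identity, \eqref{eqShadow} below, and this is enough. The
passage to homomorphisms and back thus disappears, together with the quotients and
the sieve. The idea of cancelling through a triangular system of counts is
Lov\'asz's, and our bookkeeping is in the spirit of the lemmas of Kelly
\cite{Kel57} and Kocay \cite{Koc81} in graph reconstruction. We are not aware of
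an earlier proof of cancellation in this form.

Third, the converse requires a counterexample made of FDSs, so it is not a formal
consequence of the characterisation of cancellative digraphs in \cite{Lov71}. The
proof in \cite{NG}, taken up in \cite{PR26}, defines two sums of cycles through
recursive coefficients, compares their products with a cycle by a computation of
gcds and lcms, and then reattaches the trees by a separate lemma. Our
counterexample is essentially theirs: in both cases the formal difference of the
two systems is, up to sign, a product of factors $nC_1-C_n$, where $C_n$ is the
cycle of length $n$. Behind it lies the known identity $BC_n=nB$ for a connected
$B$ with a cycle of length $n$ (see \cite[Lemma~3]{Ric}). What we simplify is the
verification. Once the systems are written as translations, a single formula deals
with the cycles and the trees together.

Section~\ref{secDefns} fixes the notation, and Section~\ref{secCancel} contains
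the whole proof of the main theorem. Section~\ref{secRoots} treats roots and
polynomials, and Section~\ref{secConclusion} concludes.

\section{General definitions}\label{secDefns}

An \textit{FDS} is a map $A\colon S_A\to S_A$, where the set $S_A$ of states is
finite and possibly empty. We set $|A|=|S_A|$. A \textit{fixpoint} of $A$ is a
state $o$ with $A(o)=o$. An \textit{isomorphism} from $A$ to $B$ is a bijection
$\phi\colon S_A\to S_B$ with $\phi\circ A=B\circ\phi$. We write $A=B$ when one
exists, and $\DD$ is the set of isomorphism classes.

The \textit{sum} $A+B$ is the disjoint union of $A$ and $B$. The \textit{product}
$AB$ is the map $(a,b)\mapsto(A(a),B(b))$ on $S_A\times S_B$, and it distributes
over sums. Every FDS is, in a unique way, the sum of its connected components.
Each component has exactly one cycle, which all its states eventually reach.

\begin{defn}
  A \textit{sub-FDS} of $X$ is a set $U\subseteq S_X$ with $X(U)\subseteq U$,
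  equipped with the restriction of $X$. It is a \textit{copy} of $Z$ if it is
  isomorphic to $Z$. The number of copies of $Z$ in $X$ is denoted by $\sub(Z,X)$.
\end{defn}

\begin{defn}
  The \textit{shadow} of a sub-FDS $U$ of a product $AX$ is its image under the
  projection $(a,x)\mapsto x$.
\end{defn}

The projection commutes with the dynamics, so a shadow is a sub-FDS of $X$.

\section{Cancellative finite dynamical systems}\label{secCancel}

Recall that $A\in\DD$ is \textit{cancellative} if $AX=AY$ implies $X=Y$ for all
$X,Y\in\DD$. We prove one lemma for each direction of the characterisation.

\subsection{Systems with a fixpoint}

\begin{lem}\label{lemFixpoint}
  If $A$ has a fixpoint and $AX=AY$, then $X=Y$.
\end{lem}

\begin{proof}
  We show by induction on $|Z|$ that $\sub(Z,X)=\sub(Z,Y)$ for every $Z\in\DD$.
  This suffices: the case $Z=X$ gives a copy of $X$ in $Y$, and $|X|=|Y|$ because
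  $A$ is nonempty.

  Fix $Z$. For $W\in\DD$, let $m(W)$ be the number of copies of $Z$ in $AW$ whose
  shadow is all of $W$. If $V$ is a sub-FDS of $X$, then the copies of $Z$ in $AX$
  with shadow $V$ lie in $AV$, so there are $m(V)$ of them. Sorting the copies of
  $Z$ by their shadow thus gives
  \begin{equation}\label{eqShadow}
    \sub(Z,AX)=\sum_{W\in\DD} m(W)\sub(W,X),
  \end{equation}
  and likewise for $Y$.

  A copy of $Z$ either has a shadow with fewer states, or projects bijectively,
  hence isomorphically, onto its shadow. So only the terms with $|W|<|Z|$ and the
  term $W=Z$ can be nonzero. The former are the same for $X$ and $Y$ by induction.
  As $AX=AY$, we are left with
  \[
    m(Z)\sub(Z,X)=m(Z)\sub(Z,Y).
  \]
  Finally $m(Z)\ge1$, because for a fixpoint $o$ of $A$ the set $\{o\}\times S_Z$
  is a copy of $Z$ in $AZ$ with shadow $Z$.
\end{proof}

\subsection{Systems without a fixpoint}

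\begin{lem}\label{lemNoFixpoint}
  If $A$ has no fixpoint, then there are $X\ne Y$ in $\DD$ such that $BX=BY$ for
  every connected component $B$ of $A$. In particular, $AX=AY$.
\end{lem}

\begin{proof}
  Let $B_1,\dots,B_k$ be the components of $A$, and let $n_1,\dots,n_k\ge2$ be the
  lengths of their cycles. Let $e_1,\dots,e_k$ be the standard generators of
  $G=\Z/n_1\Z\times\dots\times\Z/n_k\Z$. For $I\subseteq\{1,\dots,k\}$, let $T_I$
  be the translation $t\mapsto t+\sum_{i\in I}e_i$ of $G$, and set
  \[
    X=\sum_{|I|\text{ even}}T_I,\qquad Y=\sum_{|I|\text{ odd}}T_I.
  \]
  Only $T_\varnothing$ has a fixpoint, so $X\neq Y$.

  Fix $i$, and choose a state $r$ on the cycle of $B_i$. For a state $a$ of $B_i$,
  let $d(a)$ be the number of steps from $a$ to $r$, taken modulo $n_i$. All walks
  from $a$ to $r$ give the same residue, so $d(A(a))=d(a)-1$. Consider the
  bijection
  \[
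    \phi(a,t)=(a,\;t+d(a)e_i)
  \]
  of $S_{B_i}\times G$. If $i\notin I$, then
  \[
    \phi\bigl(A(a),T_{I\cup\{i\}}(t)\bigr)
    =\bigl(A(a),\;T_I(t)+d(a)e_i\bigr)
    =(B_iT_I)\bigl(\phi(a,t)\bigr),
  \]
  so $\phi$ is an isomorphism from $B_iT_{I\cup\{i\}}$ to $B_iT_I$. The pairs
  $\{I,I\cup\{i\}\}$ with $i\notin I$ match the even sets with the odd sets, and
  hence $B_iX=B_iY$.
\end{proof}

The lemma includes the empty FDS: then $k=0$, $X$ is a single fixpoint and $Y$ is
empty. Together, Lemmas~\ref{lemFixpoint} and~\ref{lemNoFixpoint} prove the main
theorem.

\begin{thm}[\cite{NG}]\label{thmMain}
  The cancellative elements of $\DD$ are precisely the FDSs that have a fixpoint.
\end{thm}

\begin{expl}
  For $A=C_1+C_2$ and $Z=C_2$, identity \eqref{eqShadow} reads
  $\sub(C_2,AX)=\sub(C_1,X)+3\sub(C_2,X)$. If instead $A$ has two components, with
  cycles of lengths $2$ and $3$ and arbitrary trees attached to them, then
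  Lemma~\ref{lemNoFixpoint} gives $A(6C_1+C_6)=A(3C_2+2C_3)$.
\end{expl}

\section{Unicity of $k$-th roots and injective polynomials}\label{secRoots}

A \textit{homomorphism} from $X$ to $A$ is a map $h\colon S_X\to S_A$ with
$h\circ X=A\circ h$. Changing the last line of the proof of
Lemma~\ref{lemFixpoint} gives the general form of Lov\'asz's law for FDSs.

\begin{lem}[\cite{Lov71}]\label{lemGeneral}
  If $X$ and $Y$ both have a homomorphism to $A$, and $AX=AY$, then $X=Y$.
\end{lem}

\begin{proof}
  If $A$ is empty, so are $X$ and $Y$. Otherwise, we follow the proof of
  Lemma~\ref{lemFixpoint}, in which only the inequality $m(Z)\ge1$ needs a new
  justification. We may assume that $Z$ has a copy in $X$ or in $Y$, since
  otherwise $\sub(Z,X)=\sub(Z,Y)=0$. Then there is a homomorphism $h$ from $Z$ to
  $A$, and $\{(h(z),z):z\in S_Z\}$ is a copy of $Z$ in $AZ$ with shadow $Z$.
\end{proof}

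The next theorem is due to Porreca and Rolland. Its case $P(X)=X^k$ is found in
\cite{Lov67,NG}, and for $k=2$ already in \cite{MB60}. The system $D$ in the proof
is borrowed from \cite{NG}. Exponents denote powers in $\DD$, with $X^0=C_1$.

\begin{thm}[\cite{PR25}]\label{thmPoly}
  A polynomial $P(X)=\sum_{i=0}^{n}A_iX^i$ with coefficients in $\DD$ is injective
  on $\DD$ if and only if some $A_i$ with $i\ge1$ has a fixpoint. In particular,
  $X^k=Y^k$ implies $X=Y$ for every $k\ge1$.
\end{thm}

\begin{proof}
  Suppose that $A_j$ has a fixpoint $o$ for some $j\ge1$, and that $P(X)=P(Y)$.
  After removing the components of $A_0$ from both sides, we may assume that $A_0$
  is empty. Set
  \[
    D=\sum_{i=1}^{n}A_i\sum_{\ell=0}^{i-1}X^{\ell}Y^{i-1-\ell},\qquad
    M=\sum_{i=1}^{n}A_i\sum_{\ell=1}^{i-1}X^{\ell}Y^{i-\ell}.
  \]
  Then $DX=P(X)+M=P(Y)+M=DY$. The map $x\mapsto(o,x,\dots,x)$ is a homomorphism
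  from $X$ to the summand $A_jX^{j-1}$ of $D$, and $Y$ maps to the summand
  $A_jY^{j-1}$ in the same way. Lemma~\ref{lemGeneral} gives $X=Y$.

  Conversely, suppose that $A_1+\dots+A_n$ has no fixpoint.
  Lemma~\ref{lemNoFixpoint} provides $X\ne Y$ with $A_iX=A_iY$ for all $i\ge1$.
  Replacing one factor at a time, we get $A_iX^i=A_iY^i$, and so $P(X)=P(Y)$.
\end{proof}

\section{Conclusion}\label{secConclusion}

The characterisation of cancellative FDSs comes down to two observations.
Projecting a subsystem of $AX$ on $X$ either shrinks it or leaves it unchanged up
to isomorphism. A connected system with a cycle of length $n$ keeps track of time
modulo $n$, so its product with a counter modulo $n$ is the same whether the
counter runs or not.

These arguments settle unicity, but they do not give efficient algorithms. Identity
\eqref{eqShadow} does recover $X$ from $A$ and $AX$ when $A$ has a fixpoint, but it
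may involve exponentially many systems $Z$. The polynomial-time algorithms of
\cite{NG,PR25,PR26} rest on unrollings, and it would be interesting to know whether
a small, adaptively chosen family of systems $Z$ could take their place.

\begin{thebibliography}{99}

\bibitem{DDFMP18}
A.~Dennunzio, V.~Dorigatti, E.~Formenti, L.~Manzoni and A.~E. Porreca.
Polynomial equations over finite, discrete-time dynamical systems.
In \textit{Cellular Automata (ACRI 2018)}, LNCS 11115, pages 298--306, 2018.

\bibitem{DFPR}
F.~Dor\'e, E.~Formenti, A.~E. Porreca and S.~Riva.
Decomposition and factorisation of transients in functional graphs.
\textit{Theoretical Computer Science}, 2024.

\bibitem{FM22}
S.~Fujino and M.~Matsumoto.
Lov\'asz's hom-counting theorem by inclusion-exclusion principle.
arXiv:2206.01994, 2022.

\bibitem{GRRV26}
M.~Gadouleau, S.~Riva, M.~Rolland and M.-E. Voge.
Solving polynomial equations over partial discrete dynamical systems.
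arXiv:2609.39724, 2026.

\bibitem{Kel57}
P.~J. Kelly.
A congruence theorem for trees.
\textit{Pacific Journal of Mathematics}, 7:961--968, 1957.

\bibitem{Koc81}
W.~L. Kocay.
On reconstructing spanning subgraphs.
\textit{Ars Combinatoria}, 11:301--313, 1981.

\bibitem{Lov67}
L.~Lov\'asz.
Operations with structures.
\textit{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:321--328, 1967.

\bibitem{Lov71}
L.~Lov\'asz.
On the cancellation law among finite relational structures.
\textit{Periodica Mathematica Hungarica}, 1:145--156, 1971.

\bibitem{MB60}
J.~G. Marica and S.~J. Bryant.
Unary algebras.
\textit{Pacific Journal of Mathematics}, 10:1347--1359, 1960.

\bibitem{NG}
\'E.~Naquin and M.~Gadouleau.
Factorisation in the semiring of finite dynamical systems.
\textit{Theoretical Computer Science}, 2024. arXiv:2210.11270.

\bibitem{PR25}
A.~E. Porreca and M.~Rolland.
Injectivity of polynomials over finite discrete dynamical systems.
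arXiv:2502.02360, 2025.

\bibitem{PR26}
A.~E. Porreca and M.~Rolland.
Injective and pseudo-injective polynomial equations: From permutations to
dynamical systems.
arXiv:2604.04065, 2026.

\bibitem{Ric}
A.~Richard.
There is no prime functional digraph: Seifert's proof revisited.
arXiv:2509.19940, 2025.

\end{thebibliography}

\end{document}
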